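\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RG}{\mathcal{R}_k(G)}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Short proofs for independent set reconfiguration \\ on bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokshtanov and Mouawad proved that {\sc Independent Set Reconfiguration} on bipartite graphs is
\NP-complete for token addition/removal and for token jumping, and \PSPACE-complete for token sliding.
We give a short and elementary proof of the whole theorem.
The proof also lowers their bound on the length of shortest addition/removal sequences
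from $\Oh(n^4)$ to $\Oh(n^2)$.
\end{abstract}

\section{Introduction}\label{sec-intro}
A reconfiguration problem asks whether one feasible state of a system can be turned into another
by small changes, none of which destroys feasibility. Here the states are the independent sets of a graph,
pictured as tokens on pairwise non-adjacent vertices. Three kinds of change are in common use.
Under \emph{token addition/removal} (TAR), due to Ito et al.~\cite{Ito}, a step adds or removes one token,
and the number of tokens may never drop below a given threshold $k$.
Under \emph{token jumping} (TJ), due to Kami\'nski et al.~\cite{KMM}, a step moves one token to any unoccupied vertex.
Under \emph{token sliding} (TS), due to Hearn and Demaine~\cite{HD}, a step moves one token along an edge
to an unoccupied vertex.
For each of these models $\mathcal{M}$, the problem $\mathcal{M}$-ISR asks whether two given independent sets
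are joined by a sequence of steps that passes through independent sets only.

All three problems are \PSPACE-complete in general, and even on graphs of bounded bandwidth~\cite{Wrochna}.
Lokshtanov and Mouawad~\cite{LM} determined what happens on bipartite graphs:
\emph{TAR-ISR and TJ-ISR are \NP-complete, while TS-ISR is \PSPACE-complete}.
Their proof has three parts. \NP-hardness is inherited from the treewidth of cobipartite graphs,
through the cops-and-robber theorem of Seymour and Thomas and the equality of treewidth and pathwidth on these graphs.
Membership in \NP\ comes from an $\Oh(n^4)$ bound on shortest sequences, which is proved using
exchanges of blocks of steps, crowns, Hall's theorem, and an embedding into the reconfiguration graph of a larger graph.
\PSPACE-hardness comes from an even/odd variant of Wrochna's word problem~\cite{Wrochna},
simulated with ten-vertex ``cages'' and a global switch.

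Later work touches the first two parts. Bodlaender et al.~\cite{Cubic} shortened the hardness proof for the
treewidth of cobipartite graphs, taking the \NP-hardness of pathwidth as given.
Hoang et al.~\cite{HOST} derived conditional inapproximability of the optimization version of bipartite TAR-ISR
from that of balanced bicliques.
A recent preprint~\cite[Section~4.3]{SmallTW} encodes the independent sets of a bipartite graph as the ideals of an order,
and uses this encoding to prove that a set which can be enlarged can be enlarged monotonically.

We reprove the theorem of~\cite{LM} in full (Theorems~\ref{th-hard}, \ref{th-diameter}, and~\ref{th-pspace}).
Apart from Savitch's theorem, we rely only on the hardness of the two problems that we reduce from,
{\sc Clique} and {\sc Word Reconfiguration}.

For \NP-hardness (Section~\ref{sec-hardness}) we reduce directly from {\sc Clique}, and read the clique off a single step
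of the reconfiguration sequence. No width parameter, game, or monotonicity theorem is involved.
In particular, we neither need nor reprove the correspondence with treewidth found in~\cite{LM}.
The instance is a blown-up incidence graph, as in the reduction of Arnborg et al.~\cite{ACP}.
We fix the position of its bottleneck by superimposing a complete graph, a device familiar from graph layout problems.

For membership in \NP\ (Section~\ref{sec-membership}) we keep the plan of~\cite{LM}, which is to improve a set
along monotone sequences and to break ties by a perturbation.
We work in the classical lattice of independent sets of a bipartite graph, and obtain monotonicity from the uncrossing
argument that Bienstock and Seymour~\cite{BS} devised for graph searching (see Bar\'at~\cite{Barat} for a directed version).
This lattice is also the one used in~\cite{SmallTW}. We have seen only excerpts of that preprint, its argument may overlap with ours,
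and we claim no priority for proving monotone enlargement in this way.
What shortens our proof further is a weight function under which one lemma handles both enlargements and ties.
It then suffices to improve the lighter of the two given sets until they coincide.
No auxiliary graph and no description of the maxima of a component is needed, and the resulting bound is $\Oh(n^2)$.

For token sliding (Section~\ref{sec-pspace}) we simplify the construction of~\cite{LM}, from which we take
both the use of one star per position of a word and the idea of enforcing constraints with trapped tokens.
Each cage becomes a six-cycle, and the switch and the even/odd word problem disappear.

\section{Preliminaries}\label{sec-prelim}
Graphs are finite and simple. We write $[n]$ for $\{1,\ldots,n\}$ and $\Delta$ for symmetric difference.
The \emph{reconfiguration graph} $\RG$ has as its \emph{nodes} the independent sets of $G$ of size at least $k$,
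and $I$ is adjacent to $J$ when $|I \Delta J| = 1$. Thus $(G,I,J,k)$ is a yes-instance of TAR-ISR exactly when
$I$ and $J$ are connected in $\RG$. Taking complements gives the vertex cover formulation used in~\cite{LM}.
Token jumping is handled by the following known fact.

\begin{proposition}[\cite{KMM}]\label{pr-tj}
Two independent sets of size $k+1$ are joined by token jumps if and only if they are connected in $\RG$.
\end{proposition}

\begin{proof}
A jump is a removal followed by an addition. Conversely, take a path in $\RG$ between the two sets and discard its nodes of size $k$.
No two of these are adjacent, so any two consecutive remaining sets share at least $k$ vertices.
Hence they have $(k+1)$-subsets that are equal or one jump apart.
Finally, any two $(k+1)$-subsets of the same independent set are joined by at most $k+1$ jumps.
\end{proof}

\section{NP-completeness under token addition/removal and token jumping}\label{sec-np}

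\subsection{NP-hardness}\label{sec-hardness}
The \NP-complete {\sc Clique} problem~\cite{Karp} asks whether a graph $F$ with vertex set $[p]$ has a clique of size $q$.
We may assume $2 \leq q < p$. Let $c = q(q-1)$.
For every $x \in [p]$, create a set $A_x$ of $c$ vertices.
For \emph{every} two-element set $e \subseteq [p]$, create a set $B_e$ of $q$ vertices if $e \in E(F)$, and of $q-1$ vertices otherwise.
Join all of $A_x$ to all of $B_e$ whenever $x \in e$.
This defines a bipartite graph $G$ with sides $I = \bigcup_x A_x$ and $J = \bigcup_e B_e$. We set
\[
k = (p-q-1)c + q\binom{q}{2}.
\]
For $X \subseteq [p]$, let $b(X) = \sum_{e \subseteq X} |B_e|$.
If $|X| = q$ then $b(X) \leq q\binom{q}{2}$, with equality exactly when $X$ is a clique.
Both $I$ and $J$ have more than $k$ vertices: since $k = \frac{q-1}{2}\,q(2p-q-2)$, we have $|I| = pc > k$ and
\[
|J| - k \;\geq\; (q-1)\binom{p}{2} - k \;=\; \frac{q-1}{2}\bigl((p-q)(p-q-1) + q\bigr) \;>\; 0.
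\]

\begin{lemma}\label{le-sound}
If $I$ and $J$ are connected in $\RG$ then $F$ has a clique of size $q$.
\end{lemma}

\begin{proof}
On a path from $I$ to $J$, let $Q$ be the first set that is disjoint from $q+1$ of the sets $A_x$; it exists since $J$ is disjoint from all $p$ of them.
Its predecessor $Q'$ contains $Q$, and $X = \{x \mid Q' \cap A_x = \emptyset\}$ has exactly $q$ elements.
Being independent, $Q'$ meets $B_e$ only if $e \subseteq X$. Therefore
$k \leq |Q| \leq (p-q-1)c + b(X)$. So $b(X) \geq q\binom{q}{2}$, and $X$ is a clique.
\end{proof}

\begin{lemma}\label{le-complete}
If $F$ has a clique of size $q$ then $I$ and $J$ are connected in $\RG$.
\end{lemma}

\begin{proof}
Renumber the vertices so that $[q]$ is a clique. Start from $I$. In round $i = 0, \ldots, p-1$, remove the vertices of $A_{i+1}$
and then add those of $B_{\{j,i+1\}}$ for all $j \in [i]$, one vertex at a time. All sets obtained are independent, and the last one is $J$.
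The smallest set in round $i$ has size $m_i = (p-i-1)c + b([i])$, and
\[
m_i - m_{i-1} = \sum_{j<i} |B_{\{j,i\}}| - c.
\]
For $i \leq q$ this equals $q(i-1) - c \leq 0$. For $i > q$ it is at least $(q-1)(i-1) - c \geq 0$.
Hence $m_i \geq m_q = k$ for all $i$.
\end{proof}

Replacing $I$ and $J$ by subsets of size $k+1$ does not change their components in $\RG$.
So Lemmas~\ref{le-sound} and~\ref{le-complete}, with Proposition~\ref{pr-tj}, give the following.

\begin{theorem}\label{th-hard}
TAR-ISR and TJ-ISR are \NP-hard on bipartite graphs.
\end{theorem}

\subsection{Membership in NP}\label{sec-membership}
Short paths in $\RG$ will serve as certificates for TAR-ISR and, by Proposition~\ref{pr-tj}, for TJ-ISR.

\begin{theorem}\label{th-diameter}
If $G$ is a bipartite graph on $n$ vertices then every component of $\RG$ has diameter at most $4n^2 + 2n$.
Consequently, TAR-ISR and TJ-ISR on bipartite graphs belong to \NP.
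\end{theorem}

Let $(L,R)$ be a bipartition of $G$. The \emph{code} of an independent set $I$ is $I \Delta L$.
Thus $X \subseteq V(G)$ is a code if and only if it contains all neighbors of $X \cap R$,
and the independent set it encodes has size
\[
s(X) = |L| - |X \cap L| + |X \cap R|.
\]
Encoding preserves symmetric differences. So from now on we regard the nodes of $\RG$ as the codes $X$ with $s(X) \geq k$,
two of them being adjacent when they differ in one vertex. We define the \emph{weight} of a code by
\[
w(X) = (n+1)\,s(X) + |X|.
\]
It has three properties.
\begin{itemize}
\item (W1) If $X$ and $Y$ are codes then so are $X \cup Y$ and $X \cap Y$, and $w(X \cup Y) + w(X \cap Y) = w(X) + w(Y)$.
\item (W2) A code that is at least as heavy as some node is itself a node.
\item (W3) If $X \subsetneq Y$ are codes then $w(X) \neq w(Y)$.
\end{itemize}
Closure in (W1) is clear from the description of codes, and the identity holds because $w(X)$ is a constant plus a sum of contributions of the vertices of $X$.
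The other two properties follow from $0 \leq |X| \leq n$: the quotient and the remainder of $w(X)$ on division by $n+1$ are $s(X)$ and $|X|$.

Call a path in $\RG$ \emph{increasing} if each step inserts a vertex into the code, and \emph{decreasing} if each step deletes one.
Such a path has length at most $n$.

\begin{lemma}\label{le-improve}
Let $S \neq T$ be nodes in the same component of $\RG$, with $w(S) \leq w(T)$.
Then some increasing or decreasing path leads from $S$ to a node heavier than $S$.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{th-diameter}]
Given two nodes of one component, grow a walk from each. As long as the two walks end at different nodes,
use Lemma~\ref{le-improve} to extend the one whose end is lighter (either one in case of a tie).
Each extension makes an end heavier, so the ends eventually coincide.

Consider one of the walks. No extension lowers the value of $s$ at its end, and a decreasing extension raises it,
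since $w$ goes up while the code shrinks. Hence there are at most $n$ decreasing extensions,
and at most $n^2$ steps that delete a vertex. Insertions outnumber deletions by at most $n$.
So each of the two walks has length at most $2n^2 + n$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{le-improve}}
We use only (W1)--(W3). For codes $X$ and $Y$,
\begin{equation}\label{eq-uncross}
X \not\subseteq Y \quad\Longrightarrow\quad w(X \cap Y) > w(X) \ \text{ or } \ w(X \cup Y) > w(Y),
\end{equation}
because the differences $w(X \cap Y) - w(X)$ and $w(X \cup Y) - w(Y)$ sum to zero by (W1), and the first is non-zero by (W3).

Let $S = X_0, X_1, \ldots, X_t = T$ be a path in $\RG$. One of $S$ and $T$ is not contained in the other,
so by~\eqref{eq-uncross} one of $T \cup S$ and $T \cap S$ is heavier than $S$.
Let $j \geq 1$ be the least index such that $X_j \cup S$ or $X_j \cap S$ is heavier than $S$.
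We may assume that $X_j \cup S$ is. Indeed, complementing all codes while keeping their weights preserves (W1)--(W3) and adjacency,
and it exchanges unions with intersections and increasing paths with decreasing ones.

Since $X_j \cup S \neq X_{j-1} \cup S$, the vertex changed in step $j$ lies outside $S$, and so $X_j \cap S = X_{j-1} \cap S$.
By the choice of $j$, it follows that $w(X_i \cap S) \leq w(S)$ for all $i \leq j$. Then (W1) gives $w(X_i \cup S) \geq w(X_i)$.
By (W2), the sets $Y_i = X_i \cup S$, for $0 \leq i \leq j$, are nodes. They satisfy
\begin{equation}\label{eq-relaxed}
Y_0 = S, \qquad w(Y_j) > w(S), \qquad S \subseteq Y_i \ \text{ and } \ |Y_i \setminus Y_{i-1}| \leq 1 \ \text{ for all } i \in [j].
\end{equation}

Among all sequences $Y_0, \ldots, Y_j$ of nodes that satisfy~\eqref{eq-relaxed}, whether or not they are walks,
choose one of maximum total weight.
Suppose that $Y_{i-1} \not\subseteq Y_i$ for some $i$. Then $i \geq 2$, as $Y_0 = S \subseteq Y_1$.
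By~\eqref{eq-uncross}, we can make one term heavier, either by replacing $Y_{i-1}$ with $Y_{i-1} \cap Y_i$ or by replacing $Y_i$ with $Y_{i-1} \cup Y_i$.
The new term contains $S$ and is a node by (W2).
Neither replacement changes $Y_i \setminus Y_{i-1}$. The first can only shrink $Y_{i-1} \setminus Y_{i-2}$,
and the second can only shrink $Y_{i+1} \setminus Y_i$ (when $i < j$).
So~\eqref{eq-relaxed} still holds, contradicting maximality.
Therefore $Y_0 \subseteq Y_1 \subseteq \cdots \subseteq Y_j$, and omitting repetitions leaves an increasing path from $S$ to the heavier node $Y_j$. \qed

\medskip
The variants of TAR-ISR and TJ-ISR in which the input also bounds the number of steps are \NP-complete on bipartite graphs as well.
Indeed, shortest sequences have polynomial length by Theorem~\ref{th-diameter} and the proof of Proposition~\ref{pr-tj}.
This gives membership in \NP, and hardness follows from Theorem~\ref{th-hard} by taking that polynomial as the bound.

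\section{PSPACE-completeness under token sliding}\label{sec-pspace}
Let $\Sigma$ be a finite alphabet and let $A \subseteq \Sigma^2$. A string $\alpha \in \Sigma^n$ is a \emph{word}
if $(\alpha[i],\alpha[i+1]) \in A$ for all $i < n$. In {\sc Word Reconfiguration} we are given two words $\alpha$ and $\beta$ of the same length $n$,
and must decide whether they are joined by a sequence of words in which consecutive members differ in one position.

\begin{proposition}[Wrochna~\cite{Wrochna}]\label{pr-word}
There is a fixed pair $(\Sigma,A)$ for which {\sc Word Reconfiguration} is \PSPACE-complete.
\end{proposition}

Given an instance, we build a graph $G$. For each $i \in [n]$, create a star $X_i$ with center $c_i$ and leaves $x_i^a$, $a \in \Sigma$.
For each $i < n$, call the following pairs \emph{conflicts}:
\[
\{c_i, c_{i+1}\}, \qquad\text{and}\qquad \{x_i^a, x_{i+1}^b\} \ \text{ for every } (a,b) \in \Sigma^2 \setminus A.
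\]
For each conflict $e = \{u,v\}$, join $u$ and $v$ by two paths of length three with new \emph{inner} vertices.
These paths form a six-cycle, the \emph{hexagon} $H_e$ (Figure~\ref{fig-hexagon}). This completes $G$.
The stars and the hexagons are its \emph{gadgets}. Every edge, and every inner vertex, lies in exactly one gadget.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,minimum size=6mm,inner sep=0pt}]
\node[v,fill=gray!40] (u) at (0,0) {$u$};
\node[v] (a1) at (1.6,0.7) {};
\node[v] (a2) at (1.6,-0.7) {};
\node[v,fill=black] (b1) at (3.4,0.7) {};
\node[v,fill=black] (b2) at (3.4,-0.7) {};
\node[v] (z) at (5,0) {$v$};
\draw (u) -- (a1) -- (b1) -- (z) -- (b2) -- (a2) -- (u);
\end{tikzpicture}
\caption{The hexagon of a conflict $\{u,v\}$. It will carry two tokens of its own (black). Any other token on $u$ (gray) forces them into the position shown.}
\label{fig-hexagon}
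\end{figure}

\begin{lemma}\label{le-bip}
$G$ has a bipartition.
\end{lemma}

\begin{proof}
Put the leaves of the odd-numbered stars and the centers of the even-numbered stars on one side, and the remaining star vertices on the other.
Every star edge and every conflict has one vertex on each side. The added paths have odd length, so the partition extends to their inner vertices.
\end{proof}

A \emph{selection} is a set $Z$ that consists of one vertex from each star and contains no conflict.
A \emph{representative} of $Z$ is obtained by choosing, for every conflict $e$, a vertex of $e \setminus Z$,
and adding its two neighbors in $H_e$ to $Z$. Every selection has a representative, and all representatives are independent sets of the same size.
A word $\gamma$ gives the selection $Z_\gamma = \{x_i^{\gamma[i]} \mid i \in [n]\}$.
The reduction outputs $G$ together with any representatives $I$ of $Z_\alpha$ and $J$ of $Z_\beta$, and it runs in polynomial time.

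\begin{lemma}\label{le-forward}
If $\alpha$ can be transformed into $\beta$ then $I$ can be transformed into $J$ by token slides.
\end{lemma}

\begin{proof}
Two representatives of a selection $Z$ differ only on hexagons $H_e$ with $e \cap Z = \emptyset$.
There, each of the two tokens is free to slide along the middle edge of its path. So all representatives of $Z$ are joined by slides.

Next, let $Z$ and $Z' = (Z \setminus \{y\}) \cup \{z\}$ be selections, where $y \in Z$ and $yz$ is a star edge.
For every conflict $\{z,v\}$, the vertex $v$ lies in another star and is not in $Z'$, so it is not in $Z$.
Take a representative of $Z$ that chooses $v$ in each such conflict. Sliding the token from $y$ to $z$ turns it into a representative of $Z'$.

Finally, let $\gamma$ and $\gamma'$ be words that differ only in position $i$. Replacing $x_i^{\gamma[i]}$ with $c_i$ in $Z_\gamma$ gives a selection,
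since centers conflict only with centers. So two moves of the kind just described lead from $Z_\gamma$ to $Z_{\gamma'}$.
\end{proof}

For the converse, we assign each token of $I$ to a gadget, and it keeps this assignment as it slides.
The token on $X_i$ belongs to $X_i$ and is called the $i$th \emph{letter token}.
The two tokens on inner vertices of $H_e$ belong to $H_e$ and are called its \emph{guards}.
A placement of the tokens on distinct, pairwise non-adjacent vertices is \emph{proper} if every token is on a vertex of its own gadget.

\begin{lemma}\label{le-proper}
In a proper placement, the letter tokens occupy a selection, and a token can slide only along an edge of its own gadget.
Hence every placement reachable from $I$ is proper.
\end{lemma}

\begin{proof}
Suppose that a vertex $u$ of $H_e$ holds a token that is not a guard of $H_e$. Then $u$ is not an inner vertex, so $e = \{u,v\}$ for some $v$.
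The two guards are confined to $v$ and its two neighbors in $H_e$. Being non-adjacent, they occupy the two neighbors, as in Figure~\ref{fig-hexagon}.
Thus $v$ is empty, which proves the first assertion. Moreover, both neighbors of $u$ in $H_e$ are adjacent to guards,
so the token on $u$ cannot slide along an edge of $H_e$. Hence only the guards of $H_e$ can use its edges.

A token that slides along an edge of $X_i$ is on $c_i$ either before or after the slide. At that moment no other token is on $X_i$,
so it is the $i$th letter token.
\end{proof}

\begin{lemma}\label{le-backward}
If $I$ can be transformed into $J$ by token slides then $\alpha$ can be transformed into $\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le-proper}, the letter tokens stay in their stars and always occupy a selection.
At each moment, let $\gamma$ be the string such that $x_i^{\gamma[i]}$ is the leaf most recently occupied by the $i$th letter token.
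At the start $\gamma = \alpha$. At the end $\gamma = \beta$, since $x_i^{\beta[i]}$ is the only vertex of $J$ in $X_i$.

The string changes only when some letter token slides from its center $c_i$ to a leaf, and then only in position $i$.
Consecutive centers conflict, so the letter tokens of the neighboring stars are on leaves during this slide.
Afterwards, none of these leaves conflicts with the new one. So the pairs of consecutive symbols of $\gamma$ that involve position $i$ belong to $A$.
By induction, $\gamma$ is a word at all times.
\end{proof}

TS-ISR belongs to \PSPACE\ by Savitch's theorem~\cite{Savitch}, since a sequence of slides can be guessed one step at a time.
Together with Proposition~\ref{pr-word} and Lemmas~\ref{le-bip}, \ref{le-forward}, and~\ref{le-backward}, this proves the last part of the result.

\begin{theorem}\label{th-pspace}
On bipartite graphs, TS-ISR is \PSPACE-complete.
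\end{theorem}

\begin{thebibliography}{10}

\bibitem{ACP}
{\sc S.~Arnborg, D.~G. Corneil, and A.~Proskurowski}, {\em Complexity of finding embeddings in a $k$-tree},
SIAM J. Algebraic Discrete Methods, 8 (1987), pp.~277--284.

\bibitem{Barat}
{\sc J.~Bar\'at}, {\em Directed path-width and monotonicity in digraph searching},
Graphs Combin., 22 (2006), pp.~161--172.

\bibitem{BS}
{\sc D.~Bienstock and P.~Seymour}, {\em Monotonicity in graph searching},
J. Algorithms, 12 (1991), pp.~239--245.

\bibitem{Cubic}
{\sc H.~L. Bodlaender, \'E.~Bonnet, L.~Jaffke, D.~Knop, P.~T. Lima, M.~Milani\v{c}, S.~Ordyniak, S.~Pandey, and O.~Such\'y},
{\em Treewidth is NP-complete on cubic graphs (and related results)}, arXiv:2301.10031 (2023).

\bibitem{HD}
{\sc R.~A. Hearn and E.~D. Demaine}, {\em PSPACE-completeness of sliding-block puzzles and other problems through the
nondeterministic constraint logic model of computation}, Theor. Comput. Sci., 343 (2005), pp.~72--96.

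\bibitem{HOST}
{\sc H.~P. Hoang, N.~Ohsaka, R.~Saito, and Y.~Tamura}, {\em On (in)approximability of MaxMin independent set reconfiguration},
arXiv:2604.26714 (2026).

\bibitem{Ito}
{\sc T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno},
{\em On the complexity of reconfiguration problems}, Theor. Comput. Sci., 412 (2011), pp.~1054--1065.

\bibitem{KMM}
{\sc M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}}, {\em Complexity of independent set reconfigurability problems},
Theor. Comput. Sci., 439 (2012), pp.~9--15.

\bibitem{Karp}
{\sc R.~M. Karp}, {\em Reducibility among combinatorial problems},
in Complexity of Computer Computations, Plenum Press, 1972, pp.~85--103.

\bibitem{LM}
{\sc D.~Lokshtanov and A.~E. Mouawad}, {\em The complexity of independent set reconfiguration on bipartite graphs},
ACM Trans. Algorithms, 15(1) (2018), Article~7. Also arXiv:1707.02638.

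\bibitem{Savitch}
{\sc W.~J. Savitch}, {\em Relationships between nondeterministic and deterministic tape complexities},
J. Comput. Syst. Sci., 4 (1970), pp.~177--192.

\bibitem{SmallTW}
{\em Token sliding and jumping on graphs of small treewidth: Of hardness and tractability},
preprint, arXiv:2612.35252 (2026).

\bibitem{Wrochna}
{\sc M.~Wrochna}, {\em Reconfiguration in bounded bandwidth and tree-depth},
J. Comput. Syst. Sci., 93 (2018), pp.~1--10. Also arXiv:1405.0847.

\end{thebibliography}
\end{document}
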